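\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\X}{{\rm X}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\dm}{\,{\rm d}\mathfrak m}
\newcommand{\Xdm}{(\X,\sfd,\mm)}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\LIP}{\mathsf{LIP}}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\lip}{{\rm lip}}
\newcommand{\loc}{\mathsf{loc}}
\newcommand{\test}{\mathsf{Test}}
\newcommand{\dom}{{\sf D}}
\newcommand{\W}{W^{1,2}}
\newcommand{\HC}{H^{1,2}_C(T\X)}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\fr}{\hfill$\blacksquare$}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
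\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of regularity for the $p$-Laplacian in RCD spaces]{A short proof of second-order and Lipschitz regularity\\ for the $p$-Laplacian in RCD spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the second-order and Lipschitz regularity theorems of Benatti and Violo for the $p$-Laplacian in bounded RCD spaces. Their fixed point arguments, and the Galerkin scheme used later by Schulz and Violo, are replaced by a comparison between a solution and its image under the resolvent of the Laplacian. The proof works for every $p\in(1,\infty)$, and the second-order part requires no bound on the dimension.
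\end{abstract}
\maketitle

\noindent\underline{\smash{Keywords}}: $p$-Laplacian, RCD spaces, Bochner inequality, monotone operators, resolvent.

\section{Introduction and main results}

In an $\RCD(K,\infty)$ space $\Xdm$ the Bochner inequality turns a bound on the Laplacian into a bound on all second derivatives. Indeed, by the work of Savar\'e \cite{Sav} and Gigli \cite{Gig}, every $w$ in the domain $\dom(\Delta)$ of the Laplacian in $L^2(\mm)$ has a Hessian, and
\begin{equation}\label{eq:CZ}
\int|\Hess w|^2\dm\le\int(\Delta w)^2-K|\nabla w|^2\dm .
\end{equation}
For the $p$-Poisson equation $\Delta_pu=\dv(|\nabla u|^{p-2}\nabla u)=f$, the object that gains a derivative is the vector field
\[
v\coloneqq|\nabla u|^{p-2}\nabla u .
\]
In $\mathbb R^n$, Cianchi and Maz'ya \cite{CM} proved that $f\in L^2_\loc$ implies $v\in\W_\loc$. Benatti and Violo \cite{BV} obtained the corresponding statement in bounded RCD spaces, for $p$ in an interval $\mathcal{RI}_\X$ around $2$, together with Lipschitz regularity in finite dimension. The purpose of this note is to give a simpler proof of their two main theorems, in the following form.

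\begin{theorem}[Global regularity, $N=\infty$]\label{thm:inf}
Let $p\in(1,\infty)$ and let $\Xdm$ be an $\RCD(K,\infty)$ space with $\diam(\X)\le D<\infty$. If $u\in W^{1,p}(\X)$ and $\Delta_pu=f\in L^2(\mm)$, then $v\in\HC$, $|\nabla u|^{p-1}\in\W(\X)$ and
\begin{equation}\label{eq:main inf}
\int|v|^2+|\nabla v|^2\dm\le C\int f^2\dm,\qquad C=C(p,K,D).
\end{equation}
\end{theorem}

\begin{theorem}[Local regularity, $N<\infty$]\label{thm:fin}
Let $p\in(1,\infty)$, let $\Xdm$ be a bounded $\RCD(K,N)$ space with $N\in[2,\infty)$ and let $\Omega\subset\X$ be open. Suppose that $u\in W^{1,p}_\loc(\Omega)$ solves $\Delta_pu=f$ in $\Omega$. Let $B_R=B_R(x)\subset\Omega$ be any ball with $R\le R_0$.
\begin{enumerate}[label=\roman*)]
\item If $f\in L^2(\Omega)$, then $v\in H^{1,2}_{C,\loc}(T\X;\Omega)$, $|\nabla u|^{p-1}\in\W_\loc(\Omega)$ and
\begin{equation}\label{eq:main H}
\int_{B_{R/2}}R^{-2}|v|^2+|\nabla v|^2\dm\le C\int_{B_R}f^2\dm+\frac{C}{R^2\,\mm(B_R)}\Big(\int_{B_R}|v|\dm\Big)^2 .
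\end{equation}
\item If $f\in L^q(\Omega)$ with $N<q<\infty$, then $u\in\LIP_\loc(\Omega)$ and
\begin{equation}\label{eq:main Lip}
\|v\|_{L^\infty(B_{R/2})}\le CR\Big(\frac1{\mm(B_R)}\int_{B_R}|f|^q\dm\Big)^{1/q}+\frac{C}{\mm(B_R)}\int_{B_R}|v|\dm .
\end{equation}
\end{enumerate}
The constants depend only on $p,K,N,R_0$ and, in ii), on $q$.
\end{theorem}

These statements contain \cite[Theorems 1.2 and 1.3]{BV}. There $p\in\mathcal{RI}_\X$, the function $u$ has a $p$-Laplacian on the whole of $\X$, and the bound \eqref{eq:main inf} has the additional term $CK^-\|v\|^2_{L^1(\mm)}$ on the right. We do not discuss the $H^{2,2}$-regularity of $p$-harmonic functions in \cite[Corollary 1.5]{BV}, which rests on a separate estimate.

The closest later work is that of Schulz and Violo \cite{SV}. They proved the regularity in Theorem \ref{thm:fin} for all $p$ and for local solutions, also in unbounded spaces and for more general operators. Thus in finite dimension only our proof is new. Their theorem for equations with $p$-growth requires $N<\infty$ or a locally doubling measure, and we have not found Theorem \ref{thm:inf} in the literature for the full range of $p$.

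\subsection*{Overview of the strategy}
Like \cite{BV,SV}, we follow the classical scheme. One approximates the equation by non-degenerate ones, $\dv A(\nabla u)=f$ (\S\ref{sec:approx}), proves uniform estimates for solutions in $\dom(\Delta)$ (\S\ref{sec:apriori}), and shows that the approximate solutions do belong to $\dom(\Delta)$, at least locally (\S\ref{sec:resolvent}).

The last point is the main difficulty, because difference quotients are not available. In \cite{BV} it is settled by a Cordes-type contraction followed by Schauder's theorem, and in \cite{SV} by a Galerkin scheme built on Dirichlet eigenfunctions. Both methods construct a regular solution. Here we take the weak solution $u$ as given and set $w\coloneqq(1-t\Delta)^{-1}u$. Since $t\Delta w=w-u$, the monotonicity of $A$ gives
\begin{equation}\label{eq:idea}
\int\big(\dv A(\nabla w)-f\big)\Delta w\dm=-\frac1t\int\la A(\nabla w)-A(\nabla u),\nabla w-\nabla u\ra\dm\le0 .
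\end{equation}
On the other hand, the Bochner inequality gives
\begin{equation}\label{eq:angle}
\int\dv A(\nabla w)\,\Delta w\dm\ge c\int(\Delta w)^2\dm-C\int|\nabla w|^2\dm .
\end{equation}
Hence $\Delta w$ stays bounded in $L^2(\mm)$ as $t\to0$, and so $u\in\dom(\Delta)$. This uses no compact embedding, and it is localized by inserting a cut-off function. Proving regularity through such a singular perturbation is an idea of Brezis and Stampacchia \cite{BS}, and \eqref{eq:angle} is a version of the acute angle inequality of Ladyzhenskaya and Sobolevskii.

The other two points are short as well. We use a single sequence of approximate problems, all with the same source term $f$. The two-parameter regularization of \cite{SV} and the $L^1$-stability theory of \cite{BV} are therefore not needed. All the a priori bounds come from one dimension-free Caccioppoli inequality for the field $A(\nabla w)$.

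\section{Preliminaries}

\subsection{First order calculus and the $p$-Poisson equation}
Throughout, $p\in(1,\infty)$, $p'\coloneqq p/(p-1)$, and $\Xdm$ is an $\RCD(K,\infty)$ space with $\supp\mm=\X$ and $\diam(\X)\le D$. In particular $\mm(\X)<\infty$. Open sets $\Omega\ne\X$ are considered only in $\RCD(K,N)$ spaces with $N<\infty$, in which case $\X$ is compact. We use the calculus of \cite{Gig,GP}. Pointwise relations are understood $\mm$-a.e., tensors carry the Hilbert--Schmidt norm, $\|\cdot\|_r$ is the $L^r$-norm, and $T_k\phi\coloneqq(-k)\vee\phi\wedge k$.

Gradients do not depend on the Sobolev exponent: if $\phi\in W^{1,r}(\X)$ for some $r>1$ and $\phi,|\nabla\phi|\in L^p(\mm)$, then $\phi\in W^{1,p}(\X)$ with the same gradient \cite[Theorem 3.4]{GH}. Lipschitz functions are dense in $W^{1,p}(\X)$, both in energy and in norm \cite{AGS,GN}.

\begin{definition}[$p$-Laplacian]
For $u\in W^{1,p}_\loc(\Omega)$ and $f\in L^1_\loc(\Omega)$, we write $\Delta_pu=f$ in $\Omega$ if $v=|\nabla u|^{p-2}\nabla u$ satisfies
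\begin{equation}\label{eq:weak}
\int\la v,\nabla\phi\ra\dm=-\int f\phi\dm
\end{equation}
for all $\phi$ in the space $\LIP_{bs}(\Omega)$ of Lipschitz functions with support in $\Omega$.
\end{definition}

\begin{remark}\label{rmk:test}
Let $f\in L^2(\Omega)$ and let $\phi$ vanish outside a closed set $E\subset\Omega$. By density and a cut-off, \eqref{eq:weak} holds if $\phi\in W^{1,p}\cap L^\infty(\X)$. Applying this to $T_k\phi$ and letting $k\to\infty$, we see that it also holds if $\phi\in\W(\X)$ and $|\nabla\phi|\in L^p(\mm)$.\fr
\end{remark}

\subsection{Second-order calculus}
Let $\test(\X)$ be the space of Lipschitz functions $w\in\dom(\Delta)$ with $\Delta w\in\W(\X)$. The heat flow $P_t$ maps $L^\infty(\mm)$ into $\test(\X)$. Considering $P_tT_kw$, one sees that $\test(\X)$ is dense in $\dom(\Delta)$ for the graph norm.

The Hilbert space $\HC$ is the closure, for the norm $(\|Z\|_2^2+\|\nabla Z\|_2^2)^{1/2}$, of the span of the fields $\phi\nabla w$ with $\phi,w\in\test(\X)$. We write $Z\in H^{1,2}_{C,\loc}(T\X;\Omega)$ if $\eta Z\in\HC$ for all $\eta\in\LIP_{bs}(\Omega)$. By \cite[Lemma 3.5]{DGP},
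\begin{equation}\label{eq:kato}
Z\in\HC\quad\implies\quad|Z|\in\W(\X),\quad|\nabla|Z||\le|\nabla Z| .
\end{equation}
Given $w\in\dom(\Delta)$, we always write
\[
H\coloneqq\Hess w,\qquad e\coloneqq\nabla w/|\nabla w|\quad(e\coloneqq0\text{ where }\nabla w=0).
\]
The tensor $H$ is symmetric and satisfies \eqref{eq:CZ}. Moreover $|\nabla w|\in\W(\X)$ and $\nabla|\nabla w|=He$, by \eqref{eq:kato} and \cite[Propositions 3.3.18 and 3.3.22]{Gig}.

We call $\phi\in\W\cap L^\infty(\X)$ a \emph{weight for $w$} if $|\nabla w||\nabla\phi|\in L^2(\mm)$. Weights form an algebra. It contains the Lipschitz functions, and it contains $\Phi(|\nabla w|)$ whenever $\Phi$ is Lipschitz and constant near $+\infty$. The next lemma extends Gigli's Bochner inequality by density (cf.\ \cite[\S4.2]{BV}).

\begin{lemma}[Bochner inequality with weights]\label{lem:bochner}
Let $w\in\dom(\Delta)$ and let $\phi$ be a weight for $w$. Then $\phi\nabla w\in\HC$ and
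\begin{equation}\label{eq:leibniz}
\nabla(\phi\nabla w)=\phi H+\nabla\phi\otimes\nabla w,\qquad\dv(\phi\nabla w)=\phi\Delta w+\la\nabla\phi,\nabla w\ra\in L^2(\mm).
\end{equation}
If $\phi\ge0$, then also
\begin{equation}\label{eq:bochner}
\int\phi\,\big(|H|^2-(\Delta w)^2+K|\nabla w|^2\big)\dm\le\int|\nabla w|\,\la(\Delta w)e-He,\nabla\phi\ra\dm .
\end{equation}
\end{lemma}

\begin{proof}
For $w,\phi\in\test(\X)$ this is \cite[Theorems 3.3.8 and 3.4.2]{Gig}, after integrating the term $\phi\la\nabla w,\nabla\Delta w\ra$ by parts. By \eqref{eq:CZ} and dominated convergence, the conclusions pass from pairs $(w_j,\phi_j)$ to $(w,\phi)$ provided that
\begin{itemize}
\item $w_j\to w$ in the graph norm;
\item $\phi_j\to\phi$ and $|\nabla\phi_j-\nabla\phi|\to0$ $\mm$-a.e., with $\sup_j\|\phi_j\|_\infty<\infty$;
\item the functions $|\nabla w_j||\nabla\phi_j|$ have a common majorant in $L^2(\mm)$.
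\end{itemize}
A subsequence of $\phi_j=P_{1/j}\phi$ then settles the case $w\in\test(\X)$.

In general, take $w_j\in\test(\X)$ converging to $w$ in the graph norm, such that $\nabla w_j$ and $\Hess w_j$ converge $\mm$-a.e.\ and are dominated in $L^2$. For $\delta>0$, the functions $\phi_j\coloneqq\phi/(1+\delta|\nabla w_j|^2)$ satisfy
\[
|\nabla w_j||\nabla\phi_j|\le\big(|\nabla w_j|\wedge\delta^{-1/2}\big)|\nabla\phi|+\|\phi\|_\infty|\Hess w_j| .
\]
So the lemma holds for $w$ and $\phi/(1+\delta|\nabla w|^2)$. The same bound, with $w$ in place of $w_j$, allows us to send $\delta\to0$.
\end{proof}

In particular, by density, $\HC$ is stable under multiplication by Lipschitz functions.

A \emph{good cut-off} is a Lipschitz function $\chi\colon\X\to[0,1]$ with $\chi\in\dom(\Delta)$ and $\Delta\chi\in L^\infty(\mm)$, for example $\chi\equiv1$. If $N<\infty$, for every compact subset of an open set $B$ there is a good cut-off which equals $1$ on it and has support in $B$ \cite[Lemma 6.7]{AMS}.

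\subsection{Poincar\'e and Sobolev inequalities}
Let $\bar\phi$ denote the mean of $\phi$. For $r\in(1,\infty)$ we have
\begin{equation}\label{eq:poincare}
\|\phi-\bar\phi\|_r\le C(r,K,D)\|\nabla\phi\|_r,\qquad\forall\phi\in W^{1,r}(\X).
\end{equation}
Indeed, \cite[Theorem 1.2]{Raj} gives $\|\psi-\bar\psi\|_1\le C(K,D)\|\lip\,\psi\|_1$ for Lipschitz $\psi$. Let $\phi$ be Lipschitz with median zero and take $\psi=|\phi|^{r-1}\phi$. Then $\|\psi\|_1\le\|\psi-\bar\psi\|_1$, so H\"older's inequality yields $\|\phi\|_r\le Cr\|\lip\,\phi\|_r$. Density in energy now gives \eqref{eq:poincare}.

If $\phi$ has median zero, then $|\bar\phi|\le|\phi-\bar\phi|$ on a set of measure at least $\mm(\X)/2$, so $\bar\phi$ can be omitted from \eqref{eq:poincare}. The same holds if $\phi$ vanishes on a given set of positive measure, with a constant depending on that set.

If $\mm(\X)=1$, then for every $t>0$
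\begin{equation}\label{eq:super}
\|\phi\|_2\le\sqrt t\,\|\nabla\phi\|_2+C(t,K,D)\|\phi\|_1,\qquad\forall\phi\in\W(\X).
\end{equation}
To see this, recall that Wang's Harnack inequality \cite[Theorem 3.1]{Li} gives $(P_t\phi)^2(x)\le C(t,K,D)P_t(\phi^2)(y)$ for all $x,y\in\X$. Integrating in $y$ we get $\|P_t\phi\|_\infty\le C\|\phi\|_2$, and by duality $\|P_t\phi\|_2\le C\|\phi\|_1$. Finally, $\|\phi-P_t\phi\|_2\le\sqrt t\|\nabla\phi\|_2$ by the spectral theorem.

If $N\in[2,\infty)$, the space satisfies the Bishop--Gromov inequality \cite{Stu} and a local $(1,1)$-Poincar\'e inequality \cite[Theorem 1.1]{Raj}. Let $B$ be a ball of radius $1$ with $\mm(B)=1$, and let $2<\nu<\frac{2N}{N-2}$. Then \cite[Theorem 5.1]{HK} gives
\begin{equation}\label{eq:sobolev}
\|\phi\|_\nu\le C(\nu,K,N)\big(\|\nabla\phi\|_2+\|\phi\|_2\big)\qquad\text{for all $\phi\in\W(\X)$ vanishing outside $B$.}
\end{equation}

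\section{Approximation by truncated operators}\label{sec:approx}

We remove the degeneracy of $\Delta_p$ at zero and at infinity at the same time.

\begin{definition}[Truncated operator]
For $M>1$, $t\ge0$ and a vector field $\xi$, set
\[
[t]_M\coloneqq(t\vee M^{-1})\wedge M,\qquad a_M(t)\coloneqq[t]_M^{p-2},\qquad A_M(\xi)\coloneqq a_M(|\xi|)\,\xi .
\]
We also set $\kappa\coloneqq\min\{p-1,\frac1{p-1}\}\in(0,1]$.
\end{definition}

This section is devoted to the following result.

\begin{prop}[Approximation with fixed source term]\label{prop:approx}
Let $\Delta_pu=f\in L^2(\Omega)$ in $\Omega$ and let $E\subset\Omega$ be closed in $\X$. There exist $M_n>1$ and $u_n\in\W(\X)$ such that $v_n\coloneqq A_{M_n}(\nabla u_n)$ converges to $v$ in $L^1(E)$ and
\begin{equation}\label{eq:approx}
\int\la v_n,\nabla\phi\ra\dm=-\int f\phi\dm\qquad\text{for all $\phi\in\W(\X)$ vanishing outside $E$.}
\end{equation}
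\end{prop}

We first record two elementary inequalities.

\begin{lemma}
Let $F_M(s)\coloneqq\int_0^sa_M(t)\,t\,{\rm d}t$. For all $s\ge0$ and all vector fields $\xi,\xi'$,
\begin{gather}
\tfrac\kappa2\,a_M(s)s^2\le F_M(s)\le a_M(s)s^2,\label{eq:F}\\
\la A_M(\xi)-A_M(\xi'),\xi-\xi'\ra\ge\tfrac\kappa2\,a_M(|\xi|\vee|\xi'|)\,|\xi-\xi'|^2 .\label{eq:monotone}
\end{gather}
\end{lemma}

\begin{proof}
The function $b(t)\coloneqq a_M(t)t$ satisfies $tb'/b\in\{1,p-1\}$. Hence $(t/s)^{1/\kappa}\le b(t)/b(s)\le(t/s)^\kappa$ for $0<t\le s$, and \eqref{eq:F} follows by integration.

For fixed $s=|\xi|\ge t=|\xi'|$, both sides of \eqref{eq:monotone} are affine in $\la\xi,\xi'\ra\in[-st,st]$, so it suffices to check the endpoints. There the claim follows from
\[
b(s)+b(t)\ge\tfrac12a_M(s)(s+t),\qquad b(s)-b(t)\ge b(s)\big(1-(t/s)^\kappa\big)\ge\kappa\,a_M(s)(s-t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:approx}]
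We use \eqref{eq:weak} only for $\phi$ vanishing outside $E$. After multiplying $u$ by a cut-off equal to $1$ on $E$, we may therefore assume $u\in W^{1,p}(\X)$.

If $E\ne\X$, let $\mathcal W$ be the space of $\phi\in\W(\X)$ vanishing outside $E$. If $E=\X$, in which case $\int f\dm=0$, let $\mathcal W$ be the space of $\phi\in\W(\X)$ with zero mean. By the Poincar\'e inequality, $\|\nabla\phi\|_2$ is an equivalent norm on $\mathcal W$. With $r\coloneqq p\wedge2$ we have
\begin{equation}\label{eq:dual}
\Big|\int f\phi\dm\Big|\le C\|\nabla\phi\|_r,\qquad\forall\phi\in\mathcal W,
\end{equation}
by Remark \ref{rmk:test} if $p\le2$ and by the Poincar\'e inequality if $p>2$. In this proof $C$ denotes constants independent of $n$.

Take Lipschitz functions $\ell_n\to u$ in $W^{1,p}(\X)$ and choose $M_n>n+\Lip(\ell_n)$. If $p>2$, take $M_n$ so large that also
\begin{equation}\label{eq:speed}
(1+\Lip(\ell_n))^{p-1}M_n^{1-p/2}\to0 .
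\end{equation}
Note that $|A_M(\xi)-|\xi|^{p-2}\xi|\le M^{1-p}$ where $|\xi|\le M$. Hence $\bar v_n\coloneqq A_{M_n}(\nabla\ell_n)\to v$ in $L^{p'}$.

\smallskip
\noindent\textsc{Step 1: Energy bound.}
Let $\phi_n$ minimize the continuous, convex and coercive functional
\[
\mathcal W\ni\phi\mapsto\int F_{M_n}(|\nabla\ell_n+\nabla\phi|)+f\phi\dm,
\]
and set $u_n\coloneqq\ell_n+\phi_n$. The Euler--Lagrange equation is \eqref{eq:approx}. Let $I_n\coloneqq\int|v_n||\nabla u_n|\dm$. We compare $\phi_n$ with $0$ and use \eqref{eq:F}, \eqref{eq:dual} and $t^r\le1+a_M(t)t^2$ to get
\[
\tfrac\kappa2I_n\le\int|\bar v_n||\nabla\ell_n|\dm+C\|\nabla\phi_n\|_r\le C+CI_n^{1/r}.
\]
Thus $I_n$ and $\|\nabla\phi_n\|_r$ are bounded.

\smallskip
\noindent\textsc{Step 2: Testing with $\phi_n$.}
Set $D_n\coloneqq\la v_n-\bar v_n,\nabla\phi_n\ra$, which is non-negative by \eqref{eq:monotone}. We claim that, along a subsequence,
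\begin{equation}\label{eq:Dn}
\int D_n\dm=-\int f\phi_n\dm-\int\la\bar v_n,\nabla\phi_n\ra\dm\to0 .
\end{equation}
If $p\le2$, by Remark \ref{rmk:test} this quantity equals $\int\la v-\bar v_n,\nabla\phi_n\ra\dm$, and the claim follows from H\"older's inequality.

If $p>2$, we may assume $\phi_n\rightharpoonup\phi$ in $\mathcal W$. Let $G_n\coloneqq\{|\nabla u_n|>M_n\}$. Since $|\nabla\phi_n|\le2|\nabla u_n|$ on $G_n$, the bound on $I_n$ gives
\[
\|\one_{G_n}\nabla\phi_n\|_2\le CM_n^{1-p/2},\qquad\|\one_{\X\setminus G_n}\nabla\phi_n\|_p\le C .
\]
So $\one_{\X\setminus G_n}\nabla\phi_n$ converges to $\nabla\phi$ weakly in $L^2$, and hence weakly in $L^p$. In particular $|\nabla\phi|\in L^p(\mm)$. Moreover $\int_{G_n}|\bar v_n||\nabla\phi_n|\dm\to0$ by \eqref{eq:speed}. Therefore $\int D_n\dm$ tends to $-\int f\phi\dm-\int\la v,\nabla\phi\ra\dm$, which is zero by Remark \ref{rmk:test}.

\smallskip
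\noindent\textsc{Step 3: Convergence.}
Along a further subsequence, $D_n\to0$ and $|\nabla\ell_n-\nabla u|\to0$ $\mm$-a.e. Writing $d_n\coloneqq|\nabla\phi_n|$, we get from \eqref{eq:monotone}
\[
\tfrac2\kappa D_n\ge\begin{cases}\big(1\wedge\frac{d_n}2\big)^{p-2}d_n^2&\text{if }p\ge2,\\(1+|\nabla\ell_n|+d_n)^{p-2}d_n^2&\text{if }p<2.\end{cases}
\]
Hence $d_n\to0$ $\mm$-a.e., and so $|\nabla u_n-\nabla u|\to0$ and $|v_n-v|\to0$ $\mm$-a.e. For $1\le L\le M_n$, the set $\{|v_n|>L^{p-1}\}$ equals $\{|\nabla u_n|>L\}$, so the integral of $|v_n|$ over it is at most $I_n/L$. Thus the functions $|v_n|$ are equi-integrable, and Vitali's theorem concludes the proof.
\end{proof}

\section{Uniform a priori estimates}\label{sec:apriori}

In this section we fix $M>1$ and $w\in\dom(\Delta)$, and we estimate $V\coloneqq A_M(\nabla w)$ with constants independent of $M$. Set
\[
a\coloneqq a_M(|\nabla w|),\qquad\theta\coloneqq(p-2)\one_{\{1/M<|\nabla w|<M\}},\qquad\alpha\coloneqq\la He,e\ra,\qquad g\coloneqq|V| .
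\]
Then $\kappa\le1+\theta\le\kappa^{-1}$, the function $a$ is a weight for $w$, and the chain rule gives
\begin{equation}\label{eq:chain}
|\nabla w|\nabla a=\theta a\,He,\qquad\nabla g=(1+\theta)a\,He .
\end{equation}
By Lemma \ref{lem:bochner}, $V=a\nabla w\in\HC$ and
\begin{equation}\label{eq:V}
\nabla V=a(H+\theta\,He\otimes e),\qquad f\coloneqq\dv V=a(\Delta w+\theta\alpha)\in L^2(\mm).
\end{equation}

\subsection{The Caccioppoli inequality}

\begin{prop}\label{prop:cacc}
For every $s\ge1$ and every Lipschitz function $\eta\ge0$,
\begin{equation}\label{eq:cacc}
\int\eta^2g^{2s-2}|\nabla V|^2\dm\le C(p)\,s^2\int g^{2s-2}\Big(\eta^2f^2+\big(|\nabla\eta|^2+K^-\eta^2\big)g^2\Big)\dm,
\end{equation}
where $g^0\coloneqq1$.
\end{prop}

\begin{proof}
Let $\phi\ge0$ be a weight for $w$. We apply \eqref{eq:bochner} with the weight $a^2\phi$. By \eqref{eq:chain}, its right-hand side is
\[
\int2\theta a^2\phi\,\big(\alpha\Delta w-|He|^2\big)+ga\,\la(\Delta w)e-He,\nabla\phi\ra\dm .
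\]
Substituting $a\Delta w=f-a\theta\alpha$ on both sides, we obtain
\begin{equation}\label{eq:pbochner}
\int\phi\,(Q-f^2+Kg^2)\dm\le\int g\,\la fe-Y,\nabla\phi\ra\dm,
\end{equation}
where
\[
Q\coloneqq a^2\big(|H|^2+2\theta|He|^2+\theta^2\alpha^2\big),\qquad Y\coloneqq a(He+\theta\alpha e).
\]
Set $\lambda\coloneqq1+\theta$ and $\beta\coloneqq|He-\alpha e|$, so that $|He|^2=\alpha^2+\beta^2$. Since $H$ is symmetric, $|H|^2=\alpha^2+2\beta^2+\gamma^2$, where $\gamma$ is the norm of its restriction to $e^\perp\times e^\perp$. Then
\begin{align*}
Q&=a^2\big(\lambda^2\alpha^2+2\lambda\beta^2+\gamma^2\big),&|Y|^2&=a^2(\lambda^2\alpha^2+\beta^2),\\
|\nabla V|^2&=a^2\big(\lambda^2\alpha^2+(1+\lambda^2)\beta^2+\gamma^2\big),&\la Y,\nabla g\ra&=a^2\lambda(\lambda\alpha^2+\beta^2).
\end{align*}
Since $2\lambda\ge\kappa(1+\lambda^2)$, it follows that
\begin{equation}\label{eq:algebra}
Q\ge\kappa|\nabla V|^2,\qquad|Y|\le|\nabla V|,\qquad\la Y,\nabla g\ra\ge0 .
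\end{equation}

Now take $\phi=\eta^2\psi$, where $\psi\coloneqq[g]_L^{2s-2}$ and $L>1$. This is a weight for $w$, and $g\nabla\psi=\sigma\psi\nabla g$ for a function $\sigma$ with $0\le\sigma\le2s$. From \eqref{eq:pbochner}, \eqref{eq:algebra} and $|\nabla g|\le|\nabla V|$ we get
\[
\kappa\int\eta^2\psi|\nabla V|^2\dm\le\int\psi\Big(\eta^2(f^2+K^-g^2)+2\eta g|\nabla\eta|\big(|f|+|\nabla V|\big)+2s\eta^2|f||\nabla V|\Big)\dm .
\]
All the integrals are finite, so Young's inequality gives \eqref{eq:cacc} with $\psi$ in place of $g^{2s-2}$. We may assume that the right-hand side of \eqref{eq:cacc} is finite. We then let $L\to\infty$, using Fatou's lemma on the left and the bound $\psi\le1+g^{2s-2}$ on the right.
\end{proof}

\begin{cor}\label{cor:inf}
If $\mm(\X)=1$, then $\|V\|_{\HC}\le C(p,K,D)\big(\|f\|_2+\|V\|_1\big)$.
\end{cor}

\begin{proof}
With $s=1$ and $\eta\equiv1$, \eqref{eq:cacc} gives $\|\nabla V\|_2\le C(\|f\|_2+\|g\|_2)$. By \eqref{eq:super} and \eqref{eq:kato} we have $\|g\|_2\le\sqrt t\|\nabla V\|_2+C(t,K,D)\|g\|_1$. It suffices to choose $t$ small.
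\end{proof}

\subsection{Local estimates in finite dimension}
We apply \eqref{eq:cacc} with powers of one fixed cut-off, so that no iteration over radii is needed.

\begin{cor}\label{cor:fin}
Suppose that $\Xdm$ is $\RCD(K,N)$, that $2\le N<q<\infty$, and that $B\coloneqq B_1(x)$ has measure $1$. Set $U\coloneqq B_{3/4}(x)$ and $\zeta\coloneqq(3-4\,\sfd(x,\cdot))^+\wedge1$. Then, with $C=C(p,q,K,N)$,
\begin{align}
\|\zeta^qV\|_{\HC}&\le C\big(\|f\|_{L^2(U)}+\|V\|_{L^1(U)}\big),\label{eq:loc H}\\
\|\zeta^qV\|_\infty&\le C\big(\|f\|_{L^q(U)}+\|V\|_{L^1(U)}\big).\label{eq:loc Lip}
\end{align}
\end{cor}

\begin{proof}
Lebesgue norms are taken on $B$ unless otherwise indicated. Define $r$ by $\frac1r+\frac1q=\frac12$. Since $q>N$, we can fix $\nu\in(r,\frac{2N}{N-2})$. For $s\ge1$ set
\[
z\coloneqq\zeta^qg\in\W(\X),\qquad\eta\coloneqq\zeta^{qs},\qquad h_s\coloneqq\one_U\big(z^{s-1}|f|+z^{s-1/q}g^{1/q}\big).
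\]
We have $\eta g^{s-1}|f|\le h_s$ and $(\eta+|\nabla\eta|)g^s\le5qs\,\zeta^{qs-1}g^s\le5qs\,h_s$. Hence \eqref{eq:cacc} gives
\[
\|\eta g^{s-1}\nabla V\|_2\le Cs^2\|h_s\|_2 .
\]
Moreover $z^s=\eta g^s$ and $sz^{s-1}|\nabla z|\le s\eta g^{s-1}|\nabla V|+|\nabla\eta|g^s$. If $h_s\in L^2$, it follows by truncation that $z^s\in\W(\X)$, and \eqref{eq:sobolev} yields
\begin{equation}\label{eq:step}
\|z^s\|_\nu\le Cs^3\|h_s\|_2 .
\end{equation}

Take first $s=1$. Then $h_1\le|f|+g\in L^2$, and the bounds above also give $\|\zeta^qV\|_{\HC}\le C\|h_1\|_2$. By H\"older's inequality and \eqref{eq:step},
\[
\|h_1\|_2\le\|f\|_{L^2(U)}+\|z\|_\nu^{1-1/q}\|g\|_{L^1(U)}^{1/q}\le\|f\|_{L^2(U)}+C\|h_1\|_2^{1-1/q}\|g\|_{L^1(U)}^{1/q}.
\]
Young's inequality gives $\|h_1\|_2\le C(\|f\|_{L^2(U)}+\|g\|_{L^1(U)})$, which proves \eqref{eq:loc H}.

Next let $k\coloneqq\|f\|_{L^q(U)}+\|g\|_{L^1(U)}$, which we may assume to be finite and positive, and set $y\coloneqq z\vee k$. By the case $s=1$ we have $\|y\|_r\le Ck$. Since $h_s\le\one_Uy^s\big(|f|/k+(g/k)^{1/q}\big)$, H\"older's inequality gives $\|h_s\|_2\le2\|y^s\|_r$. Using \eqref{eq:step} and $y^s\le z^s+k^s$, we obtain
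\[
\|y\|_{\nu s}\le(Cs^3)^{1/s}\|y\|_{rs},\qquad\forall s\ge1 .
\]
We iterate this with $s=(\nu/r)^j$, $j=0,1,\dots$ The product of the constants converges, so $\|y\|_\infty\le C\|y\|_r\le Ck$. This is \eqref{eq:loc Lip}.
\end{proof}

\section{Regularity of solutions of the truncated equation}\label{sec:resolvent}

We now carry out the argument \eqref{eq:idea}--\eqref{eq:angle} with a cut-off. The result is qualitative, so the constants in this section may depend on anything except the parameter $t$.

\begin{prop}[Regularity via the resolvent]\label{prop:resolvent}
Let $M>1$, let $\chi$ be a good cut-off, and let $f\in L^2(\supp\chi)$. Suppose that $u\in\W(\X)$ satisfies
\[
\int\la A_M(\nabla u),\nabla\phi\ra\dm=-\int f\phi\dm\qquad\text{for all $\phi\in\W(\X)$ vanishing outside $\supp\chi$.}
\]
Then $\chi u\in\dom(\Delta)$.
\end{prop}

\begin{proof}
For $t>0$ let $w\coloneqq(1-t\Delta)^{-1}u\in\dom(\Delta)$, so that $t\Delta w=w-u\in\W(\X)$. By the spectral theorem, $\|w\|_{\W}\le\|u\|_{\W}$ and $w\to u$ in $L^2(\mm)$ as $t\to0$. Let $V,a,\theta,\alpha$ be associated with $w$ as in \S\ref{sec:apriori}, and set
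\[
S\coloneqq\Big(\int\chi^2\big(|H|^2+(\Delta w)^2\big)\dm\Big)^{1/2}<\infty .
\]

\noindent\textsc{Upper bound.}
We test the equation with $\phi=\chi^2\Delta w=\chi^2(w-u)/t$ and obtain
\begin{align*}
\int\chi^2(\dv V-f)\Delta w\dm={}&-\frac1t\int\chi^2\la A_M(\nabla w)-A_M(\nabla u),\nabla w-\nabla u\ra\dm\\
&-2\int\chi\Delta w\,\la A_M(\nabla w)-A_M(\nabla u),\nabla\chi\ra\dm .
\end{align*}
The first term on the right is non-positive by \eqref{eq:monotone}. The second is at most $CS$, because $a_M$ is bounded. Hence
\begin{equation}\label{eq:upper}
\int\chi^2\dv V\,\Delta w\dm\le CS .
\end{equation}

\noindent\textsc{Lower bound.}
Let $c\coloneqq\frac\kappa2\min a_M>0$. We apply \eqref{eq:bochner} with the weight $\chi^2(a-c)\ge0$. The terms containing $K$ or $\nabla\chi$ are bounded by $C(1+S)$. By \eqref{eq:chain} we get
\[
\int\chi^2(a-c)\big(|H|^2-(\Delta w)^2\big)\dm\le\int\chi^2\theta a\big(\alpha\Delta w-|He|^2\big)\dm+C(1+S).
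\]
Now $a(|H|^2+\theta|He|^2)\ge\kappa a|H|^2\ge2c|H|^2$, and $a(\Delta w+\theta\alpha)=\dv V$ by \eqref{eq:V}. Rearranging, we find
\begin{equation}\label{eq:lower}
cS^2\le\int\chi^2\dv V\,\Delta w\dm+C(1+S).
\end{equation}

By \eqref{eq:upper} and \eqref{eq:lower}, $S$ is bounded independently of $t$. Therefore
\[
\Delta(\chi w)=\chi\Delta w+2\la\nabla\chi,\nabla w\ra+w\Delta\chi
\]
is bounded in $L^2(\mm)$. Since $\chi w\to\chi u$ in $L^2(\mm)$ and the graph of $\Delta$ is weakly closed, $\chi u\in\dom(\Delta)$.
\end{proof}

\section{Proof of the main results}

Both proofs start in the same way. Let $\Delta_pu=f\in L^2(\Omega)$ in $\Omega$, and let $\chi$ be a good cut-off with support in $\Omega$ and equal to $1$ on an open set $U$. Take $M_n$ and $u_n$ from Proposition \ref{prop:approx} with $E=\supp\chi$. By Proposition \ref{prop:resolvent} we have $\chi u_n\in\dom(\Delta)$, so the estimates of \S\ref{sec:apriori} apply to $V_n\coloneqq A_{M_n}(\nabla(\chi u_n))$. By locality $V_n=v_n$ on $U$, and hence
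\begin{equation}\label{eq:Vn}
\dv V_n=f\quad\text{in }U,\qquad V_n\to v\quad\text{in }L^1(U).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:inf}]
The statement is invariant under scaling of $\mm$, so we assume $\mm(\X)=1$. Take $\chi\equiv1$ and $U=\X$. By Corollary \ref{cor:inf} and \eqref{eq:Vn}, the sequence $V_n$ is bounded in the Hilbert space $\HC$, and its only possible weak limit is $v$. Thus $v\in\HC$ and
\[
\|v\|_{\HC}\le C\big(\|f\|_2+\|v\|_1\big).
\]
Also $|\nabla u|^{p-1}=|v|\in\W(\X)$ by \eqref{eq:kato}.

It remains to prove the first order bound $\|v\|_1\le C\|f\|_2$. We may assume that $u$ has median zero. Testing \eqref{eq:weak} with $T_ku$ and using the Poincar\'e inequality, we get
\[
J_k\coloneqq\int|\nabla T_ku|^p\dm\le\|f\|_2\|T_ku\|_2,\qquad\|T_ku\|_p^p\le CJ_k .
\]
If $p\ge2$, this gives $J_k^{1/p'}\le C\|f\|_2$. Letting $k\to\infty$ we obtain $\|v\|_1\le\|v\|_{p'}\le C\|f\|_2$.

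If $p<2$, then $\|T_ku\|_2^2\le Ck^{2-p}J_k$, so $J_k\le Ck^{2-p}\|f\|_2^2$. Therefore
\[
\mm(\{|v|>k^{p-1}\})\le\mm(\{|u|\ge k\})+\mm(\{|\nabla T_ku|>k\})\le Ck^{-p}J_k\le Ck^{-2(p-1)}\|f\|_2^2 .
\]
Hence $\|v\|_1\le\int_0^\infty1\wedge\big(C\tau^{-2}\|f\|_2^2\big)\,{\rm d}\tau\le C\|f\|_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fin}]
Fix $B_R(x)\subset\Omega$ with $R\le R_0$. We replace $\sfd,\mm,u,f$ by $\sfd/R$, $\mm/\mm(B_R(x))$, $u/R$, $Rf$, and $K$ by $-K^-R_0^2$. This leaves $|v|$ unchanged and reduces us to the case $R=1$, $\mm(B_1(x))=1$. In case i) set $q\coloneqq N+1$. Let $U$ and $\zeta$ be as in Corollary \ref{cor:fin}, and take a good cut-off $\chi$ equal to $1$ on $U$ with support in $B_1(x)$.

By \eqref{eq:loc H} and \eqref{eq:Vn}, the sequence $\zeta^qV_n$ is bounded in $\HC$ and converges to $\zeta^qv$ in $L^1$. So $\zeta^qv\in\HC$, and \eqref{eq:loc H} holds with $v$ in place of $V$. In case ii), \eqref{eq:loc Lip} passes to the limit as well. Since $\zeta=1$ on $B_{1/2}(x)$, we obtain \eqref{eq:main H} and \eqref{eq:main Lip}.

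By a partition of unity, every $\eta\in\LIP_{bs}(\Omega)$ is a finite sum of Lipschitz functions supported in balls $B_{R/2}(x)$ as above. Hence $\eta v\in\HC$, that is, $v\in H^{1,2}_{C,\loc}(T\X;\Omega)$. By \eqref{eq:kato} we also have $\eta|v|=|\eta^+v|-|\eta^-v|\in\W(\X)$. This proves i).

In case ii), $|\nabla u|$ is locally bounded in $\Omega$ by \eqref{eq:main Lip}. In a doubling space with a Poincar\'e inequality, this implies that $u$ has a locally Lipschitz representative \cite[Theorem 3.2]{HK}.
\end{proof}

\begin{remark}[An explicit constant]
In the proof of Theorem \ref{thm:inf} we have $V_n\to v$ in $L^2$, by \eqref{eq:super} applied to $|V_n-v|$. So \eqref{eq:pbochner} with $\phi\equiv1$ and \eqref{eq:algebra} give in the limit
\[
\min\Big\{p-1,\frac1{p-1}\Big\}\int|\nabla v|^2\dm\le\int(\Delta_pu)^2-K|v|^2\dm .
\]
For $p=2$ this is \eqref{eq:CZ}.\fr
\end{remark}

\begin{remark}[Origin of the tools]
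Several ingredients, besides those credited in the introduction, are adapted from earlier work. Testing the Bochner inequality with functions of $|\nabla w|$ and then applying Moser's iteration is how the a priori bounds of \cite{BV} are obtained, and an inequality like \eqref{eq:super} is used there for the same purpose as here. Iterating with powers of a single cut-off is a known variant of Moser's method. The bound $Q\ge\kappa|\nabla V|^2$ is a special case of the matrix inequality of Guarnotta and Mosconi \cite[Lemma 3.1]{GM}, and it plays the role of the pointwise inequality of \cite{CM}. Two-sided truncations of the coefficient are standard in $\mathbb R^n$, see e.g.\ \cite{DFTW}. Step 3 of Proposition \ref{prop:approx} is the usual Leray--Lions argument, and the level set estimate for $\|v\|_1$ follows \cite{BBGGPV}. Finally, in locally compact spaces the local regularity given by Proposition \ref{prop:resolvent} was proved by Galerkin's method in \cite{SV}.\fr
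\end{remark}

\end{document}
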